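\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Dimension of subfield subcodes of Hermitian codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an exact formula for the dimension of the $\F_q$-subfield
subcode of every one-point Hermitian code over $\F_{q^2}$, and the
asymptotic rate of the subcode over every subfield. This settles a
problem of El Khalfaoui and Nagy.
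\end{abstract}

\section{Introduction}

Katsman and Tsfasman \cite{KT}, Wirtz \cite{Wirtz} and Stichtenoth
\cite{StiSub} gave lower bounds for the dimension of a subfield subcode
of an algebraic geometric code. The true dimension can be much larger,
and even for the one-point Hermitian codes it was known only at the two
ends of the range. Van der Vlugt \cite{Vlugt} and Le and Chetty
\cite{LeChetty} treat codes whose dual has small degree. El Khalfaoui and
Nagy \cite{EKN1} treat the $\F_r$-subcodes of degree at most $q^3/r$,
which is the first degree where a nonconstant word appears. For the other
degrees there is an algorithm of Pi\~nero and Janwa \cite{PJ}, who ran it
for $q\le 32$. From computed data, El Khalfaoui and Nagy \cite{EKN2}
observed that the rate of the subcode, as a function of the degree, is
close to a Gumbel distribution function. For the $\F_q$-subcodes defined
by the multiples of a place $P$ of degree one or three, they asked
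\cite[Problem 4.1]{EKN2} whether the mean and the standard deviation of
this distribution are asymptotic to $c_1q^3/\deg P$ and $c_2q^3/\deg P$
for some constants $c_1,c_2$.

In this paper we find the dimension of the $\F_q$-subcode of the
one-point code for all $q$ and all degrees. The same formula gives the
dimension of the Hermitian hull, for which Christensen, Munuera, Pereira
and Ruano \cite{CMPR} gave an algorithm. It follows that the constants
$c_1,c_2$ exist in each fixed characteristic and that they depend on the
characteristic. For instance $c_1=23/32$ for the powers of $2$ and
$c_1=28/39$ for the powers of $3$. For the smaller subfields we do not
obtain an exact formula, but we determine the rate up to an error that
tends to zero with $q\to\infty$, uniformly in the subfield and the
degree. The limit distribution is not a Gumbel distribution for $\F_q$ or
for $\F_2$.

We use two methods. For $\F_q$ we split the code under a cyclic group of
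automorphisms, whose action was studied by Little, Saints and Heegard
\cite{LSH}. Each piece of the subcode is a space of syzygies, and a
theorem of Han \cite{Han} gives its dimension. For the other subfields we
construct bases of products of functions whose pole orders stay under
control for all Frobenius conjugates at once. The dimension is then found
by counting digits, as Berlekamp \cite{Berlekamp} did for BCH codes.\\

Section \ref{sec:tools} contains the notation, the counting method and
Han's theorem. The results are collected in Section \ref{sec:formulas}
and proved in Sections \ref{sec:exact}, \ref{sec:rate} and
\ref{sec:all}. The Appendix compares them with the values in \cite{EKN1}
and \cite{EKN2}.

\section{Triangular bases and the syzygy gap}\label{sec:tools}

We write $a_+=\max\{a,0\}$ and $\N=\{0,1,2,\ldots\}$. All constants
implied by $O(\cdot)$ are absolute.

Let $q=p^\nu$ with $p$ prime and let $\F=\F_{q^2}$. The Hermitian curve
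$y^q+y=x^{q+1}$ over $\F$ has genus $g=q(q-1)/2$, one point $P_\infty$ at
infinity, and $n=q^3$ affine rational points, whose sum we denote by $D$.
We identify $\F^n$ with the algebra $\cA$ of $\F$-valued functions on
these $n$ points. For a real number $s$, the one-point code
$C(s)=C_L(D,\lfloor s\rfloor P_\infty)$ is spanned by the monomials
$x^iy^j$ with
\[
i,j\ge0,\qquad qi+(q+1)j\le s,
\]
and those with $i\le q$ already span it. We use the following facts
\cite[Section 8.3]{StiBook}. The monomials with $i<q^2$ and $j<q$ form a
basis of $\cA$. For an integer $s\geq0$ the code $C(s)$ has dimension at
most $s+1$, minimum distance at least $n-s$, and dual $C(n+2g-2-s)$.

For a subspace $U\subseteq\cA$ and a power $t$ of $p$, let
$U^{(t)}=\{f^t:f\in U\}$. Let $\F_r$ be a proper subfield of $\F$, with
$q^2=r^m$, and put
\[
K_r(s)=\dim_{\F_r}\bigl(C(s)\cap\F_r^n\bigr).
\]
The conjugates of $C(s)$ over $\F_r$ are the spaces
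$U_k(s)=\{f:f^{r^{m-1-k}}\in C(s)\}$, $0\le k<m$. By Galois descent
\cite{StiSub},
\begin{equation}\label{eq:descent}
K_r(s)=\dim_\F\bigcap_{k}U_k(s).
\end{equation}
We estimate this dimension with the next lemma.

\begin{lemma}\label{lem:count}
Let $U_0,\ldots,U_{m-1}$ be subspaces of $\cA$, let $\cB$ be a basis of
$\cA$, and let $\cB_k\subseteq\cB\cap U_k$. Put
$\eta=\sum_k(\dim U_k-|\cB_k|)$. Then
\[
0\le\dim\bigcap_kU_k-\Bigl|\bigcap_k\cB_k\Bigr|\le\eta,\qquad
0\le\dim\sum_kU_k-\Bigl|\bigcup_k\cB_k\Bigr|\le\eta .
\]
\end{lemma}

\begin{proof}
Both differences are zero if each $U_k$ is replaced by the span of
$\cB_k$. Enlarging one of the spaces by one dimension enlarges the
intersection and the sum by at most one dimension.
\end{proof}

We index the $2\nu$ base $p$ digits of an integer $0\le j<q^2$ by
$\Z/2\nu\Z$. A set $W\subseteq\Z/2\nu\Z$ is called \emph{free} if
$W\cap(W+\nu)=\emptyset$.

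\begin{lemma}\label{lem:triangular}
For each $0\le i<q^2$ let $W(i)$ be a free set. Then $\cA$ has a basis
that consists of $q$ monomials $x^iy^j$ for each $i$, where $0\le j<q^2$
and the base $p$ digits of $j$ vanish on $W(i)$.
\end{lemma}

\begin{proof}
Let $c=\sum_{l<\nu}c_lp^l$ with $0\le c_l<p$. For each $l<\nu$, one of
the positions $l$ and $l+\nu$ is not in $W(i)$. Put the digit $c_l$
there, and call the resulting integer $j(i,c)$. Since
$y^{p^{l+\nu}}=x^{(q+1)p^l}-y^{p^l}$ and $x^{q^2}=x$ in $\cA$,
\[
x^iy^{j(i,c)}=\pm x^iy^c+(\text{a combination of }x^{i'}y^{c'}
\text{ with }i'<q^2,\ c'<c).
\]
If we order the pairs $(i,c)$ by $c$, the transition matrix is triangular
and nonzero on the diagonal.
\end{proof}

For $0\le i<q^2$ with base $r$ digits $i_k$, $k\in\Z/m\Z$, let
$\langle i\rangle_k=\sum_{t=0}^{m-1}i_{k-t}r^{m-1-t}$ be the cyclic shift
with leading digit $i_k$. Raising to the power $r$ shifts the digits of
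the exponents cyclically. Hence
\begin{equation}\label{eq:shift}
x^iy^j\in U_k(s)\quad\text{if}\quad
q\langle i\rangle_k+(q+1)\langle j\rangle_k\le s .
\end{equation}

\begin{definition}[\cite{Monsky}]
Let $f_1,f_2,f_3\in\F[X,Y]$ be nonzero forms without a common factor.
Their syzygies $\sum g_if_i=0$, graded by the degree of $g_if_i$, form a
free module with two generators, of degrees $m_1\le m_2$, and
$m_1+m_2=\sum\deg f_i$. The \emph{syzygy gap} is
$\delta(f_1,f_2,f_3)=m_2-m_1$. With $Z=X+Y$ and $v\in\N^3$ we put
$\delta(v)=\delta(X^{v_1},Y^{v_2},Z^{v_3})$.
\end{definition}

The function $\delta(v)$ is symmetric. Two operations change the syzygy
module at most by a shift of degree, and so preserve the gap. The first
adds to one form a multiple of another, of the same degree. The second
removes from two of the forms a common factor that is prime to the third.

For $v\in\Z^3$ let $|v|=v_1+v_2+v_3$ and $\|v\|=\sum_i|v_i|$. We call $v$
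even or odd according to the parity of $|v|$. The second part of the
following theorem is due to Han \cite{Han}, see
\cite[Corollary 23]{Monsky} or \cite[Section 2]{BK}. The first part is
elementary.

\begin{theorem}\label{thm:han}
Let $v\in\N^3$.
\begin{itemize}
\item[$1$.] If $2\max v_i\ge|v|$, then $\delta(v)=2\max v_i-|v|$.
\item[$2$.] Otherwise, let $e\ge0$ be the largest integer for which there
is an odd $u\in\Z^3$ with $\|v-p^eu\|<p^e$. Then
$\delta(v)=p^e-\|v-p^eu\|$. If there is no such $e$, then $\delta(v)=0$.
\end{itemize}
\end{theorem}

For a power $Q\geq 1$ of $p$ and $v\in\Z^3$, let
\[
\delta_Q(v)=\max\bigl\{(p^e-\|v-p^eu\|)_+ :
1\le p^e\le Q,\ u\in\Z^3\text{ odd}\bigr\}.
\]
This function is invariant under sign changes of the coordinates and
under translation by $Qw$ for even $w$.

\begin{lemma}\label{lem:gap}
Let $v,w\in\N^3$.
\begin{itemize}
\item[$1$.] $|\delta(v)-\delta(w)|\le\|v-w\|$.
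\item[$2$.] If all $v_i\le Q$, then
$\delta(v)=\delta_Q(v)=\delta(Q-v_1,Q-v_2,v_3)$.
\end{itemize}
\end{lemma}

\begin{proof}
Multiplying one of the three forms by a linear form increases $m_1$ by
$0$ or $1$. This gives the first claim. If $u\in\N^3$ is odd, then
$\delta(u)\ge1$ by parity, and raising a syzygy to the power $p^e$ shows
that $\delta(p^eu)\ge p^e$. Hence $p^e-\|v-p^eu\|\le\delta(v)$. This also
holds if $u$ has a negative entry, so $\delta_Q(v)\le\delta(v)$.

If $\delta(v)>0$, then by Theorem \ref{thm:han} it equals
$p^e-\|v-p^eu\|$ for some $e$ and some odd $u$; in the first case of the
theorem we take $p^e=Q$ and a unit vector $u$. If $p^e>Q$, this number
can be positive only for a unit vector $u$, and then it does not change
when $p^e$ is replaced by $Q$. So $\delta(v)=\delta_Q(v)$. The last
equality follows from the invariance of $\delta_Q$.
\end{proof}

\section{Formulas for dimension and rate}\label{sec:formulas}

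Theorems \ref{thm:exact} and \ref{thm:rate} concern the subfield $\F_q$,
and Theorem \ref{thm:all} concerns all subfields. Let
\[
I(s,s')=\dim\bigl(C(s)\cap C(s')^{(q)}\bigr).
\]
Then $K_q(s)=I(s,s)$, and for an integer $s$ the Hermitian hull of $C(s)$
has dimension $I(s,n+2g-2-s)$. For $1\le i\le q$ and $0\le l\le q-2$ let
\[
k_s(i,l)=\#\{0\le k\le q-1:\ qi+(q+1)l+(q^2-1)k\le s\}.
\]

\begin{theorem}\label{thm:exact}
For $1\le i\le q$ and $0\le l\le q-2$, put $i'=q+1-i$ and
\[
(l',\varepsilon)=
\begin{cases}
(l+i-1,\ 1)&\text{if }l+i<q,\\
(l+i-q,\ 0)&\text{if }l+i\ge q.
\end{cases}
\]
Let $\kappa=k_s(i,l)$, $\kappa'=k_{s'}(i',l')$ and
$\chi=\kappa+\kappa'-q$. Define $b$, $a$ and $\Delta$ by
\[
b\equiv l'+\varepsilon-\kappa'\pmod{q+1},\quad 0\le b\le q,\qquad
a=b+i'+\kappa'-\kappa,
\]
\[
\Delta=
\begin{cases}
q+\kappa'-\kappa&\text{if }a<0,\\
\delta(a,\ b,\ i-1)&\text{if }0\le a\le q,\\
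\delta(a-q-1,\ b,\ q-i)&\text{if }a>q,
\end{cases}
\]
and let $d(i,l)=\max\{0,\ \chi,\ (\chi+\Delta)/2\}$. Let $B$ be the
number of pairs of integers $0\le u,v\le q-1$ with $(q+1)(u+qv)\le s$ and
$(q+1)(v+qu)\le s'$. Then, for all $s$ and $s'$,
\[
I(s,s')=B+\sum_{i=1}^{q}\sum_{l=0}^{q-2}d(i,l).
\]
\end{theorem}

\begin{proof}
See Section \ref{sec:exact}.
\end{proof}

Let $\gamma_0=1$. For $e\ge1$ let $\gamma_e=0$ if $p=2$, and
\[
\gamma_e=\frac{p^2-1}{4}\Bigl(\frac{p^2+3}{4}\Bigr)^{e-1}
\]
if $p$ is odd. For $0\le R\le1$ we define
\[
\rho_p(R)=(2R-1)_++\frac18\sum_{e\ge0}\gamma_e
\bigl(p^{-e}-|2R-1|\bigr)_+^3 .
\]
Thus $\rho_2(R)=(2R-1)_++\min\{R,1-R\}^3$. For odd $p$ the function
$\rho_p$ differs from $\rho_2$ only where $|2R-1|<1/p$.

\begin{theorem}\label{thm:rate}
For $0\le R\le1$,
\[
K_q(Rn)=\rho_p(R)\,q^3+O(q^2).
\]
\end{theorem}

\begin{corollary}\label{cor:moments}
Let $P$ be $P_\infty$ or a place of degree three. Let $\xi$ be the
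integer-valued random variable for which $\Pr(\xi\le s)$ is the rate of
the $\F_q$-subfield subcode of $C_L(D,sP)$. Put $\sigma=1$ if $p=2$, and
$\sigma=1+1/(4p^2+3)$ if $p$ is odd. Then the mean and the variance of
$\xi\deg P/q^3$ are
\[
\frac34-\frac{\sigma}{32}+O(1/q)\qquad\text{and}\qquad
\frac1{48}+\frac{\sigma}{64}-\frac{\sigma^2}{1024}+O(1/q).
\]
\end{corollary}

\begin{proof}
Both statements are proved in Section \ref{sec:rate}.
\end{proof}

So the constants asked for in \cite[Problem 4.1]{EKN2} exist when $p$ is
fixed and when $p\to\infty$, and they are the same for the two kinds of
places. They do not exist when $q$ runs through all prime powers.

\begin{theorem}\label{thm:all}
Let $q^2=r^m$ with $m\ge2$, and let $0\le R\le1$. Put $\theta=R$ if $m$
is odd, and $\theta=\sqrt{\rho_p(R)}$ if $m$ is even. Then
\[
\frac{K_r(Rn)}{n}=\theta^{\,m-m/r}
+O\Bigl(\min\Bigl\{\frac{m^2}{\sqrt r},\ \frac{(\ln m)^3}{m}\Bigr\}\Bigr).
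\]
The error tends to $0$ as $q\to\infty$, uniformly in $r$ and $R$.
\end{theorem}

\begin{proof}
See Section \ref{sec:all}.
\end{proof}

\begin{remark}
Fix $r$ and $\lambda\ge0$, and let $1-R=\lambda/(m-m/r)$. By Theorem
\ref{thm:all} the rate of the subcode tends to $\exp(-\lambda)$, while
the lower bound of \cite{StiSub} tends to $1-\lambda$. For $r=2$ we have
$m=\frac23\log_2n$. So for each $0<\varrho<1$ there are binary subfield
subcodes of Hermitian codes with rate $\varrho+o(1)$ and minimum distance
at least $3n\ln(1/\varrho)/\log_2n$. For primitive binary BCH codes the
constant is $2$ instead of $3$ \cite{Berlekamp}.
\end{remark}

\section{Proof of Theorem \ref{thm:exact}}\label{sec:exact}

The group $\F^*$ acts on the affine rational points by
$(x,y)\mapsto(\lambda x,\lambda^{q+1}y)$. So $\cA$ is the direct sum of
eigenspaces $\cA_c$, $c\in\Z/(q^2-1)\Z$, and $x^iy^j\in\cA_{i+(q+1)j}$.
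Both $C(s)$ and $C(s')^{(q)}$ are spanned by monomials, so we may compute
their intersection in each eigenspace.

The sum of the $\cA_c$ with $(q+1)\mid c$ is spanned by the powers of
$y$. Since $y$ takes every value in $\F$, it has the basis $y^{u+qv}$,
$0\le u,v\le q-1$. The code $C(s)$ meets it in the span of the basis
elements with $(q+1)(u+qv)\le s$, and $(y^{u+qv})^q=y^{v+qu}$. These
eigenspaces therefore contribute $B$.

The other eigenspaces have $c=i+(q+1)l$ with $1\le i\le q$ and
$0\le l\le q-2$. Let $z=y^{q-1}$, so that $x^{q+1}=y(1+z)$. The space
$\cA_c$ is spanned by the functions $x^iy^lz^k$, $k\ge0$, which vanish
where $x=0$. On the points with $x\ne0$ the function $x^iy^l$ does not
vanish, and $z$ runs through the $q$ distinct roots of
$\varphi(z)=(z^{q+1}-1)/(z+1)$. Hence $f\mapsto x^iy^lf(z)$ identifies
$\F[z]/(\varphi)$ with $\cA_c$. Under this identification
\[
C(s)\cap\cA_c=\{f:\deg f<\kappa\}.
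\]
Put $h=q-i$. We have $qi'=i+(q+1)h$ and $h+l'=l+(q-1)\varepsilon$. So,
where $x\neq0$,
\[
(x^{i'}y^{l'}z^k)^q=x^i\,y^h(1+z)^h\,y^{l'}z^{l'}\,z^{-k}
=x^iy^l\,(1+z)^hz^{l'+\varepsilon-k}.
\]
Letting $k$ run from $0$ to $\kappa'-1$ and using $z^{q+1}=1$, we obtain
\[
C(s')^{(q)}\cap\cA_c=\{(1+z)^hz^{b+1}f':\deg f'<\kappa'\}.
\]
We show that the intersection of these two spaces has dimension $d(i,l)$.

We homogenize with $z=Y/X$. Then $\varphi$ becomes
\[
\Phi=\frac{Y^{q+1}-X^{q+1}}{Z}=YZ^{q-1}-X^q=Y^q-XZ^{q-1},
\]
which is prime to $XYZ$. From now on $f$ and $f'$ denote forms of degrees
$\kappa-1$ and $\kappa'-1$. Let $f_1,f_2$ be forms prime to $\Phi$ with
$\deg f_1+\kappa=\deg f_2+\kappa'=N$. The pairs $(f,f')$ with
$f_1f\equiv f_2f'\pmod\Phi$ correspond to the syzygies of
$(f_1,f_2,\Phi)$ of degree $N-1$. They form a space of dimension
$(N-m_1)_++(N-m_2)_+$. The numbers $N-m_1$ and $N-m_2$ have sum $\chi$
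and difference $\delta(f_1,f_2,\Phi)$, so this dimension is
\begin{equation}\label{eq:syz}
\max\bigl\{0,\ \chi,\ (\chi+\delta(f_1,f_2,\Phi))/2\bigr\}.
\end{equation}
Since $\kappa,\kappa'\le q$, the forms $f$ and $f'$ are determined by
their classes modulo $\Phi$.

\medskip\noindent
Case 1. $a<0$.\\
The polynomials in the second space have degree at most
$h+b+\kappa'=a+\kappa-1<\kappa$. So the second space lies in the first.
Its dimension is $\kappa'=(\chi+\Delta)/2$, and
$\kappa'\ge\max\{0,\chi\}$.

\medskip\noindent
Case 2. $0\le a\le q$.\\
The intersection is the space of pairs with
$X^af\equiv Y^{b+1}Z^hf'\pmod\Phi$. As $X^a$ divides $X^q$ and
$h\le q-1$,
\[
\delta(X^a,Y^{b+1}Z^h,\Phi)=\delta(X^a,Y^{b+1}Z^h,YZ^{q-1})
=\delta(X^a,Y^b,Z^{i-1})=\Delta .
\]

\noindent
Case 3. $a>q$.\\
Since $X^{q+1}\equiv Y^{q+1}\pmod\Phi$, the congruence of Case 2 is
equivalent to $X^{a-q-1}Y^{q-b}f\equiv Z^hf'\pmod\Phi$. As $Z^h$ divides
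$XZ^{q-1}$,
\begin{align*}
\delta(X^{a-q-1}Y^{q-b},Z^h,\Phi)&=\delta(X^{a-q-1}Y^{q-b},Z^h,Y^q)\\
&=\delta(X^{a-q-1},Z^h,Y^b)=\Delta .
\end{align*}
In Cases 2 and 3 the claim now follows from (\ref{eq:syz}). \qed

\section{Proof of Theorem \ref{thm:rate} and Corollary \ref{cor:moments}}
\label{sec:rate}

We first sum the syzygy gap over the triangle
$T_q=\{v\in\N^3:|v|=q\}$.

\begin{lemma}\label{lem:triangle}
Let $\tau$ be an integer with $0\le\tau\le q$ and $\tau\equiv q\pmod2$.
Then
\[
\sum_{v\in T_q}(\delta(v)-\tau)_+
=\frac18\sum_{e\ge0}\gamma_e\,(qp^{-e}-\tau)_+^3+O(q^2).
\]
\end{lemma}

\begin{proof}
Let $M_q$ be the set of $v\in T_q$ with all $v_i<q/2$, and let $S(q)$ be
the part of the sum over $M_q$. Outside $M_q$ the gap is $2\max v_i-q$.
For $0\le j<q/2$ it takes the value $q-2j$ at $3(j+1)$ of these points.
With $t=(q-\tau)/2$, the points outside $M_q$ contribute
\[
\sum_{j=0}^{t-1}6(j+1)(t-j)=t(t+1)(t+2)=t^3+O(q^2).
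\]
This is the term $e=0$. Let $Q=q/p$. If $p=2$ and $v\in M_q$, then
$\delta(v)=\delta(Q-v_1,Q-v_2,v_3)=0$, because the third entry is the sum
of the first two. So $S(q)=0$ for $p=2$.

Let $p$ be odd. On $M_q$ we have $\delta=\delta_q=\delta_Q$, since the
terms with $p^e=q$ in the definition of $\delta_q$ vanish there. The
lines $v_i\in Q\Z$ cut the plane $\{v\in\Z^3:|v|=q\}$ into the triangles
\[
Qw+T_Q\quad(|w|=p-1),\qquad Qw-T_Q\quad(|w|=p+1).
\]
In both cases $w$ is even, so $\delta_Q(Qw\pm v')=\delta(v')$ for
$v'\in T_Q$. Each triangle consists of a middle part $Qw\pm M_Q$ and
three corners. The six corners at a vertex $Qw$, $|w|=p$, form the
hexagon $\|v-Qw\|<Q$. On this hexagon $\delta_Q(v)=Q-\|v-Qw\|$, by the
first part of Theorem \ref{thm:han}. The hexagon has one point with
$\delta_Q=Q$ and $6j$ points with $\delta_Q=Q-2j$, for $1\le j<Q/2$. The
number $t=(Q-\tau)_+/2$ is an integer, and the sum of
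$(\delta_Q-\tau)_+$ over the hexagon is
\[
2t+\sum_{j=1}^{t-1}12j(t-j)=2t^3 .
\]

The hexagons and the middle parts are the cells into which the lines
$v_i\in Q(\Z+\frac12)$ cut the plane. Since $q/2\in Q(\Z+\frac12)$, the
set $M_q$ is a union of cells, namely of those with all $w_i\le(p-1)/2$.
The number of such $w$ with $|w|=p$, $p-1$, $p+1$ is
\[
\frac{p^2-1}{8},\qquad\frac{(p+1)(p+3)}{8},\qquad\frac{(p-1)(p-3)}{8},
\]
respectively. The last two numbers add up to $(p^2+3)/4$. Therefore
\[
S(q)=\frac{p^2-1}{4}\cdot\frac{(q/p-\tau)_+^3}{8}
+\frac{p^2+3}{4}\,S(q/p).
\]
This recursion holds for every power $q>1$ of $p$ and every odd
$\tau\ge1$, and $S(1)=0$. It gives the terms $1\le e\le\nu$. The terms
with $e>\nu$ are zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
We apply Theorem \ref{thm:exact} with $s=s'=Rq^3$. We have $B\le q^2$,
and $\kappa$ and $\kappa'$ are both $Rq+O(1)$. Choose $\tau$ as in Lemma
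\ref{lem:triangle}, at distance at most $1$ from $|2R-1|q$. Then
\[
d(i,l)=\chi_++\tfrac12(\Delta-|\chi|)_+
=(2R-1)_+\,q+\tfrac12(\Delta-\tau)_++O(1).
\]
Every term is $O(q)$, so we may discard $O(q)$ pairs $(i,l)$.

Let $h=q-i$, and define $0\le b_0\le q$ by
$b_0\equiv l'+\varepsilon-\lfloor Rq\rfloor\pmod{q+1}$. For fixed $i$ the
numbers $l'+\varepsilon$ are distinct and lie in $[0,q-1]$. So the map
$(i,l)\mapsto(h,b_0)$ is injective and misses only $O(q)$ integer points
of $[0,q]^2$. We discard the pairs for which $b_0$ or $h+b_0$ is within a
suitable constant of $0$ or $q$. For the remaining pairs $b=b_0+O(1)$ and
$a=h+b_0+O(1)$, we have $a\ge0$, and $a\le q$ if and only if $h+b_0<q$.
By Lemma \ref{lem:gap}, up to $O(1)$ the number $\Delta$ equals
\begin{align*}
\delta(h+b_0,\ b_0,\ q-h)&=\delta(q-h-b_0,\ b_0,\ h)
&&\text{if }h+b_0<q,\\
\delta(h+b_0-q,\ b_0,\ h)&=\delta(h+b_0-q,\ q-b_0,\ q-h)
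&&\text{if }h+b_0>q .
\end{align*}
In each of the two cases the triple on the right runs once through all
but $O(q)$ points of $T_q$. Hence
\[
K_q(Rn)=(2R-1)_+\,q^3+\sum_{v\in T_q}(\delta(v)-\tau)_++O(q^2).
\]
We use Lemma \ref{lem:triangle} and replace $\tau$ by $|2R-1|q$. This
changes the term with index $e$ by $O(\gamma_ep^{-2e}q^2)$. As
$\sum_e\gamma_ep^{-2e}\le4/3$, the theorem follows.
\end{proof}

The last inequality also shows that $\rho_p$ is Lipschitz with constant
$3$. By Theorem \ref{thm:rate}, $\rho_p$ is nondecreasing, and its values
lie in $[0,1]$.

\begin{proof}[Proof of Corollary \ref{cor:moments}]
The variable $\xi\deg P/n$ has its values in $[0,1+O(1/q)]$. We claim
that its distribution function is $\rho_p+O(1/q)$, where $\rho_p(R)=1$
for $R>1$. For $P=P_\infty$ this follows from Theorem \ref{thm:rate}.

Let $\deg P=3$. The product $f$ of the tangent lines at the three points
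of $P$ is defined over $\F$ and has divisor $(q+1)(P-3P_\infty)$, see
\cite{KN}. If $s=(q+1)^2j$, then
$C_L(D,sP)=f^{-(q+1)j}\,C(3s)$. The values of $f^{q+1}$ on $D$ lie in
$\F_q^*$, so the subfield subcode has dimension $K_q(3s)$. Consecutive
such $s$ differ by $O(q^2)$, the dimension is monotone in $s$, and
$\rho_p$ is Lipschitz. This proves the claim.

Summing the geometric series gives $\sum_e\gamma_ep^{-4e}=\sigma$. The
function $\frac18(p^{-e}-|2R-1|)_+^3$ is symmetric about $R=1/2$ and has
integral $p^{-4e}/32$. So, up to $O(1/q)$, the first two moments are
\[
\int_0^1(1-\rho_p)\,dR=\frac34-\frac{\sigma}{32},\qquad
\int_0^12R(1-\rho_p)\,dR=\frac7{12}-\frac{\sigma}{32}.
\]
The formula for the variance follows.
\end{proof}

\section{Proof of Theorem \ref{thm:all}}\label{sec:all}

Throughout this section $s=Rn$. We choose a different basis in each of
three cases. Propositions \ref{prop:odd} and \ref{prop:even} are used
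when $r$ is large, and Proposition \ref{prop:large} when $m$ is large.

\begin{proposition}\label{prop:odd}
If $m$ is odd, then $K_r(s)/n=R^m+O(m/\sqrt r)$.
\end{proposition}

\begin{proof}
Let $r=p^b$. From $2\nu=bm$ we see that $b$ is even and
$\nu\equiv b/2\pmod b$. So the set $W$ of positions that are congruent to
one of $b/2,\ldots,b-1$ modulo $b$ is free. Let $\cB$ be the basis of
Lemma \ref{lem:triangular} with $W(i)=W$ for all $i$. For $x^iy^j\in\cB$
all base $r$ digits of $j$ are less than $\sqrt r$. Hence
\[
q\langle i\rangle_k+(q+1)\langle j\rangle_k\le(i_k+1+2\sqrt r)\,n/r .
\]
Let $\alpha=\lfloor Rr-2\sqrt r\rfloor_+$, and let $\cB_k$ consist of the
basis elements with $i_k<\alpha$. By (\ref{eq:shift}),
$\cB_k\subseteq U_k(s)$. We have $|\cB_k|=n\alpha/r$,
$|\bigcap\cB_k|=n(\alpha/r)^m$ and $\dim U_k(s)\le Rn+1$. Now apply Lemma
\ref{lem:count} to (\ref{eq:descent}).
\end{proof}

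For even $m$, the conjugates $U_k$ and $U_{k+m/2}$ interact, and we treat
them together. Consider the ring
\[
A=\F_p[x_1,x_2,y_1,y_2]/(y_1+y_2-x_1x_2).
\]
It is a polynomial ring in $x_1,x_2,y_1$ and also in $x_1,x_2,y_2$. We
give $x_1$, $x_2$, $y_i$ the bidegrees $(1,0)$, $(0,1)$, $(1,1)$.
Exchanging the indices $1$ and $2$ is an involution $f\mapsto\bar f$.

Let $\partial_1^{(j)}f$ be the coefficient of $t^j$ in the image of $f$
under the substitution
\[
x_1\mapsto x_1+t,\quad x_2\mapsto x_2,\quad
y_1\mapsto y_1+tx_2,\quad y_2\mapsto y_2 .
\]
For $0\le\alpha\le r$, let $F_1(\alpha)$ be the span of the monomials
$x_1^ax_2^by_2^c$ with $(a\bmod r)<\alpha$. For $j<r$ we have
$\binom aj\equiv\binom{a\bmod r}{j}\pmod p$. So $F_1(\alpha)$ is the
common kernel of the $\partial_1^{(j)}$ with $\alpha\le j<r$. We define
$\partial_2^{(j)}$ and $F_2(\alpha)$ by exchanging the indices. For $j<r$
the operators $\partial_i^{(j)}$ commute with multiplication by $r$-th
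powers. Thus they preserve the ideal
\[
J=(x_1^r,x_2^r,y_1^r)=(x_1^r,x_2^r,y_2^r).
\]
They also preserve the space
\[
M=\operatorname{span}\{x_1^ay_2^c\,x_2^by_1^d:\ a+c<r,\ b+d<r\}.
\]
The space $M$ is a model of the Steinberg module of $SL_3$, and the next
two lemmas are forms of its known freeness and tensor product properties,
see \cite{Jantzen}. We prove them directly.

\begin{lemma}\label{lem:steinberg}
The map $M\to A/J$ is bijective, and $\dim(M\cap F_i(\alpha))=\alpha r^2$
for $i=1,2$.
\end{lemma}

\begin{proof}
The relation $y_1+y_2-x_1x_2$ has degree one in $(x_1,y_2)$ and degree
one in $(x_2,y_1)$. So
$\dim M=\binom{r+1}2^2-\binom r2^2=r^3=\dim A/J$.

Suppose that $M\cap J\ne0$. Let $f$ be a nonzero bihomogeneous element of
$M\cap J$ of bidegree $(d_1,d_2)$, with $d_1+d_2$ minimal. By symmetry we
may assume $d_1\ge d_2$, and $d_1\le2r-2$ because $f\in M$. By
minimality, all $\partial_i^{(j)}$ with $0<j<r$ kill $f$. So
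$f\in F_1(1)\cap F_2(1)$. Write
\[
f=x_1^{d_1-d_2}\sum_k a_k(x_1x_2)^ky_2^{d_2-k}
=x_1^{d_1-d_2}\sum_k b_k(x_1x_2)^ky_1^{d_2-k}.
\]
If $a_k\ne0$ then $r\mid d_1-d_2+k$, and if $b_k\ne0$ then $r\mid k$. The
least $k$ that occurs is the same in both sums, since it is the exponent
of the largest power of $x_2$ that divides $f$. Hence $r\mid d_1-d_2$,
and $r\mid k$ in both sums. Substitute $x_1x_2=y_1+y_2$. The two sums
become the same polynomial in $y_1,y_2$. The first shows that its
exponents of $y_1$ are divisible by $r$, and the second shows the same
for $y_2$. So $f$ is a constant, a scalar multiple of $x_1^r$, or a
combination of $y_1^r$ and $y_2^r$.

A nonzero constant is not in $J$, and $M$ has no nonzero element of
bidegree $(r,0)$. The generators of $M$ of bidegree $(r,r)$ have
$c,d\ge1$, so they are divisible by $y_1y_2$, while no nonzero
combination of $y_1^r$ and $y_2^r$ is. This contradiction proves that the
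map is bijective. It commutes with the operators $\partial_i^{(j)}$,
$\alpha\le j<r$, whose common kernel in $A/J$ has dimension $\alpha r^2$.
\end{proof}

Let $\pi:A\to\cA$ be the homomorphism that sends $x_1,x_2,y_1,y_2$ to
$x,x^q,y,y^q$. It satisfies $\pi(f)^q=\pi(\bar f)$.

\begin{lemma}\label{lem:products}
Let $q=r^\mu$, and let $\mathcal M$ be a basis of $M$. Then the products
\[
\pi(f_0)\,\pi(f_1)^r\cdots\pi(f_{\mu-1})^{r^{\mu-1}},
\qquad f_0,\ldots,f_{\mu-1}\in\mathcal M,
\]
form a basis of $\cA$.
\end{lemma}

\begin{proof}
We grade $A$ by $d_1+d_2$. Let $V\subseteq A$ be the span of the products
$f_0f_1^r\cdots f_{\mu-1}^{r^{\mu-1}}$ with $f_k\in M$. Since
$A=M\oplus J$, induction on the degree shows that $A$ is spanned by the
elements $fh^r$ with $f\in M$ and $h$ a monomial. Repeating this $\mu$
times, we write any homogeneous element of degree $d$ as a sum of
homogeneous terms $vh^q$ of degree $d$, with $v\in V$ and $h$ a monomial.
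Now $\pi(vh^q)=\pi(v\bar h)$, and $v\bar h$ has degree less than $d$
unless $h=1$. By induction on $d$ we get $\pi(A)=\pi(V)$. So the products
span $\cA$ over $\F$, and their number is $r^{3\mu}=n$.
\end{proof}

\begin{proposition}\label{prop:even}
If $m=2\mu$, then $K_r(s)/n=\rho_p(R)^\mu+O(m^2/r)$.
\end{proposition}

\begin{proof}
Let $\alpha=\lfloor Rr-2m\rfloor_+$. Choose a basis $\mathcal M$ of $M$
that contains a basis of $M\cap F_1(\alpha)$ and a basis of
$M\cap F_2(\alpha)$. Let $\cB$ be the basis of Lemma \ref{lem:products}.
For $0\le k<\mu$, let $\cB_k$ consist of the products with
$f_k\in F_1(\alpha)$, and $\cB_{k+\mu}$ of those with
$f_k\in F_2(\alpha)$. By Lemma \ref{lem:steinberg}, each of these sets
has $\alpha n/r$ elements.

We show that $\cB_k\subseteq U_k(s)$ for $k<\mu$; the other indices are
symmetric. We may assume $\alpha>0$. Write $x_{[l]}=x^{r^l}$ and
$y_{[l]}=y^{r^l}$ for $l\in\Z/m\Z$. The function $\pi(f_l)^{r^l}$ is the
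value of $f_l$ at $x_{[l]},x_{[l+\mu]},y_{[l]},y_{[l+\mu]}$. For
$l\ne k$, it is a combination of products of at most $2r$ of these four
functions. The element $f_k$ is a combination of monomials
$x_1^ax_2^by_2^c$ with $a<2r$, $(a\bmod r)<\alpha$ and $b+c\le2r-2$, and
we have $x_{[k]}^r=x_{[k+1]}$. So an element of $\cB_k$ is a combination
of products of fewer than $\alpha$ factors $x_{[k]}$ and at most $mr$
factors $x_{[l]}$ or $y_{[l]}$ with $l\ne k$.

We raise such a product to the power $r^{m-1-k}$. A factor of the first
kind becomes $x^{r^{m-1}}$, of pole order $n/r$. A factor of the second
kind becomes $x^{r^l}$ or $y^{r^l}$ with $0\le l\le m-2$, of pole order
at most $2n/r^2$. The total pole order is at most $(\alpha+2m)n/r\le s$,
as required.

Let $N(\alpha)=\dim(M\cap F_1(\alpha)\cap F_2(\alpha))$. Lemma
\ref{lem:count} gives
\begin{equation}\label{eq:power}
K_r(s)/n=\bigl(N(\alpha)/r^3\bigr)^\mu+O(m^2/r).
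\end{equation}
The function $N$ depends only on $r$. We apply (\ref{eq:power}) to the
Hermitian curve over $\F_{r^2}$, where $m=2$, and compare with Theorem
\ref{thm:rate}. This gives
$N(\lfloor Rr-4\rfloor_+)/r^3=\rho_p(R)+O(1/r)$. By Lemma
\ref{lem:steinberg}, $N$ changes by at most $2r^2$ when its argument
changes by one. So $N(\alpha)/r^3=\rho_p(R)+O(m/r)$, and the proposition
follows from (\ref{eq:power}).
\end{proof}

For large $m$ we need the following case of
\cite[Theorem 1]{AGG}. Let $E_k$ be finitely many events. Suppose that
for each $k$ there is a set of indices $\Gamma_k\ni k$ such that $E_k$ is
independent of the family $(E_l)_{l\notin\Gamma_k}$. Then the probability
that no $E_k$ occurs differs from $\exp(-\sum_k\Pr(E_k))$ by at most
\begin{equation}\label{eq:agg}
\sum_k\sum_{l\in\Gamma_k}\Pr(E_k)\Pr(E_l)
+\sum_k\sum_{l\in\Gamma_k,\,l\ne k}\Pr(E_k\cap E_l).
\end{equation}

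\begin{proposition}\label{prop:large}
If $\beta=1-R$ satisfies $0\le\beta\le(2\ln m)/m$, then
\[
K_r(s)/n=\exp\bigl(-(m-m/r)\beta\bigr)+O\bigl((\ln m)^3/m\bigr).
\]
\end{proposition}

\begin{proof}
Let $w=\lceil2\log_rm\rceil$. Then $r^{-w}\le m^{-2}$ and $w=O(\ln m)$,
and we may assume that $m\ge4w$. Also $1/q\le2^{-m/2}=O(m^{-2})$. Let
$s^*=n+2g-2-\lfloor s\rfloor$, so that $\beta n\le s^*\le\beta n+q^2-1$.
Taking duals in (\ref{eq:descent}) gives
\[
n-K_r(s)=\dim\sum_kU_k(s^*).
\]

Put $\beta_0=r^{-w}\lfloor\beta r^w-2\rfloor_+$. For $0\le i<q^2$, we
call $k\in\Z/m\Z$ \emph{low} if
\[
i_kr^{-1}+i_{k-1}r^{-2}+\cdots+i_{k-w+1}r^{-w}<\beta_0 .
\]
In that case $\langle i\rangle_k<\beta_0q^2$. Let $W_k$ be the set of
base $p$ positions that make up the base $r$ digits $k,\ldots,k-w+1$. If
$k$ is low and the digits of $j$ vanish on $W_k$, then
\[
q\langle i\rangle_k+(q+1)\langle j\rangle_k\le(\beta_0+2r^{-w})n\le s^*,
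\]
so $x^iy^j\in U_k(s^*)$.

We call $k$ and $k'$ \emph{opposite} if $W_k$ meets $W_{k'}+\nu$. Then
$k-k'$ is at distance less than $w$ from $m/2$ modulo $m$. So each $k$
has at most $2w$ opposite indices $k'$, and for these
$W_k\cap W_{k'}=\emptyset$. We call $k$ \emph{good} if it is low and no
opposite index is low. The union $W(i)$ of the sets $W_k$ over the good
$k$ is free. Let $\cB$ be the basis of Lemma \ref{lem:triangular} for
these sets, and let $\cB_k$ consist of the $x^iy^j\in\cB$ such that $k$
is good for $i$. Then $\cB_k\subseteq U_k(s^*)$.

Choose $i$ uniformly at random, so that its digits are independent and
uniform. An index is low with probability $\beta_0$. It is low but not
good with probability at most $2w\beta_0^2$. Hence
\[
\dim U_k(s^*)-|\cB_k|\le n\,(3r^{-w}+1/q+2w\beta_0^2)
=O\bigl(n(\ln m)^3/m^2\bigr),
\]
and Lemma \ref{lem:count} gives
\[
K_r(s)/n=\Pr(\text{no index is low})+O\bigl((\ln m)^3/m\bigr).
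\]

Let $E_k$ be the event that $k$ is low and $i_{k+1}\ne0$. Then
$\Pr(E_k)=(1-1/r)\beta_0$. If $k$ is low and $i_{k+1}=0$, then $k+1$ is
low. So for $i\ne0$, some index is low if and only if some $E_k$ occurs.
We may take $\Gamma_k=\{k-w,\ldots,k+w\}$. Let $1\le t\le w$. If $E_k$
and $E_{k-t}$ both occur, then
\[
0<i_kr^{-1}+\cdots+i_{k-t+1}r^{-t}<\beta_0
\]
and $k-t$ is low. These two conditions involve disjoint sets of digits,
and each has probability at most $\beta_0$. So
$\Pr(E_k\cap E_{k-t})\le\beta_0^2$, and (\ref{eq:agg}) is
$O(mw\beta_0^2)=O((\ln m)^3/m)$. Since $m\beta_0=m\beta+O(1/m)$, the
proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Propositions \ref{prop:odd} and \ref{prop:even} give
$K_r(s)/n=\theta^m+O(m^2/\sqrt r)$. For $0\le t\le1$ we have
$0\le t^{1-1/r}-t\le1/r$. This proves the first error bound.

For the second we may assume that $m$ is large, so that
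$\beta_1=(2\ln m)/m\le1/3$. Let $\beta=1-R$. If $\beta\le\beta_1$, then
$\rho_p(R)=1-2\beta+\beta^3$. So $\ln\theta=-\beta+O(\beta^2)$ for both
parities of $m$, and
\[
\theta^{\,m-m/r}=\exp\bigl(-(m-m/r)\beta\bigr)+O\bigl((\ln m)^2/m\bigr).
\]
Proposition \ref{prop:large} now gives the bound. At $\beta=\beta_1$ the
exponential is at most $1/m$. Both $K_r(s)$ and $\theta$ are
nonincreasing in $\beta$. So for $\beta>\beta_1$, both $K_r(s)/n$ and
$\theta^{\,m-m/r}$ are $O((\ln m)^3/m)$.

Finally, the second bound is small for large $m$, and for bounded $m$ the
first tends to $0$ as $q\to\infty$.
\end{proof}

\section{Appendix}

We compare our formulas with the values found by El Khalfaoui and Nagy.\\

\noindent{\bf Earlier values}

\begin{theorem}[{\cite[Theorem 5.1]{EKN1}}]\label{thm:ekn}
Let $q=r^\mu$. Then $K_r(s)=1$ for $0\le s<q^3/r$, and
$K_r(q^3/r)=2\mu+1$.
\end{theorem}

The mean and the variance of the variable $\xi$ of Corollary
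\ref{cor:moments} are listed in \cite[Table 1]{EKN2} for $q\le13$. For
$q=3$ and $P=P_\infty$ they are $20.15$ and $53.46$. The values proposed
there for small $q$ are $c_1=0.75$ and $c_2=0.2$.\\

\noindent{\bf Values from Section \ref{sec:formulas}}

\begin{example}
Let $q=3$ and $s=s'=15$. For $(i,l)=(1,1)$ we have $(i',l')=(3,1)$,
$\varepsilon=1$, $\kappa=2$ and $\kappa'=1$. So $\chi=0$, $b=1$, $a=3$,
$\Delta=\delta(3,1,0)=2$ and $d(1,1)=1$. In the same way
$d(1,0)=d(3,0)=d(3,1)=1$ and $d(2,0)=d(2,1)=0$. As $B=3$, we get
$K_3(15)=7$. Table \ref{tab:three} lists all $s$ at which $K_3(s)$
increases. Its first two columns agree with Theorem \ref{thm:ekn}. It
gives the mean $544/27\approx20.15$ and the variance
$12404/27-(544/27)^2\approx53.46$, as in \cite{EKN2}.
\end{example}

\begin{table}[ht]
\centering
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|ccccccccccccccc|}
\hline
$s$&0&9&12&15&16&18&19&21&22&24&25&26&28&29&32\\
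\hline
$K_3(s)$&1&3&5&7&8&10&12&14&16&18&20&22&24&26&27\\
\hline
\end{tabular}
\caption{Dimensions of the ternary subfield subcodes for $q=3$.}
\label{tab:three}
\end{table}

For $p=2$, and for $p\to\infty$, Corollary \ref{cor:moments} gives
$c_1=23/32\approx0.719$ and $c_2=\sqrt{109/3072}\approx0.188$. For $r=q$
and fixed $p$ the limit distribution function is $\rho_p$, which has
bounded support. For fixed $r$ the limit distribution is, after
rescaling, a reflected exponential distribution. So the Gumbel fit
observed in \cite{EKN2} for $r=q$ and $r=2$ does not become exact as $q$
grows.

\end{document}
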